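# Properly learning Poisson binomial distributions in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poisson binomial distribution (PBD) is the law of a sum of independent Bernoulli variables. We give an algorithm that takes $O(\varepsilon^{-2}\sqrt{\log(1/\varepsilon)})$ samples from an unknown PBD of order $n$ and outputs a PBD within total variation distance $\varepsilon$, in time polynomial in $1/\varepsilon$ and $\log n$. This settles a problem of Diakonikolas, Kane and Stewart, whose algorithm takes time $(1/\varepsilon)^{O(\log\log(1/\varepsilon))}$. The number of samples is optimal, and the algorithm is also agnostic. The main tool is a deterministic procedure that approximately inverts maps with totally positive Jacobian on the Weyl chamber.

## 1. Introduction

For $x\in[0,1]^n$, let $S_x$ be a sum of independent Bernoulli variables with means $x_1,\dots,x_n$. Its law is an *$n$-PBD*. A learner receives samples from an unknown $n$-PBD and must output a distribution within total variation distance $\varepsilon$ of it. The learner is *proper* if it outputs the parameters of an $n$-PBD.

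### Previous results

The table lists the known proper learners, omitting the polylogarithmic dependence of the time on $n$.

| Source | Samples | Time |
|---|---|---|
| Daskalakis, Diakonikolas, Servedio [DDS] | $\tilde O(\varepsilon^{-2})$ | $(1/\varepsilon)^{O(\log^2(1/\varepsilon))}$ |
| Diakonikolas, Kane, Stewart [DKS1] | $\tilde O(\varepsilon^{-2})$ | $(1/\varepsilon)^{O(\log(1/\varepsilon))}$ |
| Diakonikolas, Kane, Stewart [DKS2] | $\tilde O(\varepsilon^{-2})$ | $(1/\varepsilon)^{O(\log\log(1/\varepsilon))}$ |
| **This paper** | $O(\varepsilon^{-2}\sqrt{\log(1/\varepsilon)})$ | $(1/\varepsilon)^{O(1)}$ |

Improper learning is well understood: $\Theta(\varepsilon^{-2}\sqrt{\log(1/\varepsilon)})$ samples are necessary and sufficient, and there is an efficient algorithm [DKS1, Theorems 1.2 and 1.3].

Proper learning is a non-convex fitting problem. It cannot be solved in polynomial time by searching a cover, since every $\varepsilon$-cover has size $(1/\varepsilon)^{\Omega(\log(1/\varepsilon))}$ once $n=\Omega(\log(1/\varepsilon))$ [DKS1]. Finding a $\mathrm{poly}(1/\varepsilon)$-time proper learner is posed as a problem in [DKS2]. To my knowledge, the bound of that paper has not been improved since.

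### New results

**Theorem 1.** Fix $\gamma>0$. There is an algorithm that is given $n$, a rational $\varepsilon\in(0,1/2)$, and $O_\gamma(\varepsilon^{-2}\sqrt{\log(1/\varepsilon)})$ samples from an arbitrary distribution $D$ on $\{0,\dots,n\}$. It uses $\mathrm{poly}(1/\varepsilon,\log n)$ bit operations. With probability at least $9/10$, it outputs an $n$-PBD $Q$, as a list of parameters with multiplicities, such that
$$d_{TV}(Q,D)\le(3+\gamma)\,\mathrm{opt}+\varepsilon,\qquad \mathrm{opt}=\min_{P\ n\text{-PBD}}d_{TV}(P,D).$$

The case $\mathrm{opt}=0$ settles the problem, with the optimal number of samples.

Theorem 1 rests on a general inversion theorem. Let
$$W=\{x\in\mathbb R^n:0\le x_1\le\dots\le x_n\le1\}.$$
A matrix is *totally positive* (TP) if all its minors are strictly positive. For $d\le n$, call a $C^2$ map $\Phi:[0,1]^n\to\mathbb R^d$ *admissible* if:

- all first and second partial derivatives of each $\Phi_k$ lie in $[-1,1]$;
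- the Jacobian $(\partial_i\Phi_k)_{k,i}$ is TP on the interior of $W$.

**Theorem 2.** Let $\Phi$ be admissible, and suppose that $\Phi$ and its Jacobian take rational values at rational points, computable in polynomial time. Given rationals $\alpha_k\le\beta_k$ and $\delta\in(0,1]$, a deterministic algorithm does one of the following, in time polynomial in $n$, $1/\delta$ and the input length:

1. it finds $x\in W$ with $\alpha_k-\delta\le\Phi_k(x)\le\beta_k+\delta$ for all $k$; or
2. it correctly declares that no $y\in W$ satisfies $\alpha_k\le\Phi_k(y)\le\beta_k$ for all $k$.

The tail probabilities of a PBD form an admissible map (Lemma 4). Apply Theorem 2 with tolerance $\delta/2$ to boxes of half-width $0,\delta/2,\delta,\dots$ around the tails of a given distribution, and stop at the first success. This gives the following.

**Corollary 3.** Given an explicit distribution on $\{0,\dots,n\}$, one can find an $n$-PBD whose Kolmogorov distance from it is within $\delta$ of the minimum, deterministically and in time polynomial in $n$, $1/\delta$ and the input length.

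### The idea and its sources

The starting point is Basu and Riener's work on symmetric semi-algebraic sets [BR], which builds on Arnold [Arn], Givental [Giv] and Kostov [Kos]. They study the first $d$ power sums on the Weyl chamber. Every value of this map is attained on a face where the coordinates form $d$ blocks of equal values and *every other block is a singleton*. Their algorithm enumerates these faces, which takes polynomial time for fixed $d$.

Here $d$ is of order $\log(1/\varepsilon)$, so enumeration is too slow. The algorithm of [DKS2], which uses Riener's degree principle [Rie] and enumerates multiplicities, meets the same obstacle. We keep the alternating pattern of singletons and clusters, and add two observations.

1. The pattern needs only total positivity of the Jacobian. It therefore applies directly to tail probabilities, and we never have to recover power sums from noisy data.
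2. The faces can be traversed monotonically. If singletons move right and clusters move left, block boundaries shift in only one direction, so polynomially many faces are visited.

Other ingredients have classical sources. The exchange step is modelled on the Remez algorithm, and the monotone motion on the Markov–Krein theory of canonical representations [KS]. Lemma 5 is a nonlinear form of Schoenberg's variation-diminishing property. Section 4 adapts the Fourier decay argument of [DKS1], the sparse/binomial dichotomy of [DP], the merging of small parameters in [DKS2], and minimum-distance estimation [Yat].

### Standard facts

We use the following facts. For the first two, see [Pin].

**(F1)** If $u_1>\dots>u_n>0$, the matrix $(u_m^{n-r})_{m,r=1}^n$ is TP.

**(F2)** If $A$ is square and TP, and $\Sigma$ is diagonal with alternating entries $\pm1$, then $\Sigma A^{-1}\Sigma$ is TP. In particular, $(A^{-1})_{lm}$ has strict sign $(-1)^{l+m}$.

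**(F3)** Let $S$ be a PBD variable with mean $\mu$ and variance $\sigma^2$. Bernstein's inequality gives
$$\Pr(|S-\mu|\ge t)\le2\exp\big(-t^2/(2\sigma^2+2t/3)\big).$$
By the Berry–Esseen theorem, each $\Pr(S\ge t)$ is within $1/\sigma$ of the corresponding tail of $N(\mu,\sigma^2)$.

## 2. Total positivity and sign patterns

**Lemma 4.** For integers $n\ge t_1>\dots>t_d\ge1$, the map $\Phi_k(x)=\Pr(S_x\ge t_k)$ is admissible.

*Proof.* Superscripts denote omitted summands. The map is affine in each variable, and for $i\ne i'$,
$$\partial_i\Phi_k=\Pr(S^{(i)}=t_k-1),$$
$$\partial_i\partial_{i'}\Phi_k=\Pr(S^{(i,i')}=t_k-2)-\Pr(S^{(i,i')}=t_k-1).$$
This gives the derivative bounds.

In the interior of $W$, put $u_i=(1-x_i)/x_i$, so that $u_1>\dots>u_n>0$. Define an $n\times n$ matrix by $E_{ri}=e_{r-1}(u_l:l\ne i)$, where $e_r$ is the elementary symmetric polynomial. Then
$$\partial_i\Phi_k=E_{n-t_k+1,\,i}\prod_{l\ne i}x_l.$$
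So it suffices to show that $E$ is TP.

Let $U_{mr}=u_m^{n-r}$. We have
$$\sum_rU_{mr}(-1)^{n-r}E_{ri}=\prod_{l\ne i}(u_l-u_m).$$
The right side vanishes for $m\ne i$ and has sign $(-1)^{n-i}$ for $m=i$. With $\Sigma=\mathrm{diag}((-1)^{n-r})$, this says $U\Sigma E=\Sigma C$ for a positive diagonal matrix $C$. Hence $E=\Sigma U^{-1}\Sigma C$, which is TP by (F1) and (F2). ∎

This map and its Jacobian are computed in polynomial time by expanding products of the factors $1-x_i+x_iz$.

We always put $x_0=0$ and $x_{n+1}=1$. The *gaps* of $x$ are $x_{i+1}-x_i$ for $0\le i\le n$. An *alternating word* is a sequence $s=(s_1,\dots,s_j)$ of signs with $s_{l+1}=-s_l$. A vector $v$ *contains* $s$ if there are indices $i_1<\dots<i_j$ with $s_lv_{i_l}>0$ for all $l$.

**Lemma 5.** Let $\Phi$ be admissible and $x,y\in W$. If $\Phi(y)-\Phi(x)$ contains an alternating word $s$, then so does $y-x$.

*Proof.* We use induction on the length $j$ of $s$. Suppose that $y-x$ does not contain $s$.

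Replace $x_i$ by $(1-(n+1)\eta)x_i+i\eta$, and do the same for $y$. This preserves the signs of $y-x$, and for small $\eta>0$ it preserves the hypothesis. So we may assume that all gaps of $x$ and $y$ are at least $\eta$.

Choose $k_1<\dots<k_j$ and $c>0$ with $s_l(\Phi_{k_l}(y)-\Phi_{k_l}(x))\ge c$ for all $l$. Let $Z$ be the set of $w\in W$ such that:

- all gaps of $w$ are at least $\eta$;
- each $w_i$ lies weakly between $x_i$ and $y_i$;
- $s_l(\Phi_{k_l}(w)-\Phi_{k_l}(x))\ge c$ for all $l$.

The set $Z$ is compact, contains $y$, and does not contain $x$. Choose $w\in Z$ minimizing $\|w-x\|_1$. The vector $w-x$ does not contain $s$, because $y-x$ does not.

Split the nonzero entries of $w-x$ into maximal runs of equal sign. We claim that the signs of these runs spell exactly $-s$. For $j=1$ this is clear. For $j\ge2$, the induction hypothesis shows that $w-x$ contains both $(s_1,\dots,s_{j-1})$ and $(s_2,\dots,s_j)$. These words are opposite, so there are at least $j$ runs. The only alternating word of length at least $j$ that does not contain $s$ is $-s$. This proves the claim.

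Let $i_l$ be the last index of run $l$ if $s_l=+$, and its first index if $s_l=-$. Moving $w_{i_l}$ in direction $s_l$ moves it toward $x_{i_l}$. The gap ahead of it is strictly larger than $\eta$. Indeed, for $s_l=+$ and $i=i_l$ we have $w_i<x_i$ and $w_{i+1}\ge x_{i+1}$. The other case is symmetric.

Let $A$ be the submatrix of the Jacobian at $w$ with rows $k_1,\dots,k_j$ and columns $i_1,\dots,i_j$. By (F2), the vector $v=A^{-1}s$ satisfies $s_lv_l>0$. Move each $w_{i_l}$ with velocity $v_l$. Then each $s_l\Phi_{k_l}$ has derivative $1$. For a short time the point therefore stays in $Z$ and gets closer to $x$, which is a contradiction. ∎

## 3. The monotone walk: proof of Theorem 2

Define the *violations*
$$V_k^+(x)=\alpha_k-\Phi_k(x),\qquad V_k^-(x)=\Phi_k(x)-\beta_k.$$
For each $k$, at most one of them is positive. Set $h=1/\lceil7n^6/\delta\rceil$.

### State

The algorithm stores three things:

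- a point $x\in W$;
- a *reference* $k_1<\dots<k_j$ in $\{1,\dots,d\}$, labelled by an alternating word $s_1,\dots,s_j$;
- *pointers* $b_1<\dots<b_{j+1}\le n+1$.

Put $s_{j+1}=-s_j$ and $b_{j+2}=n+2$. The *blocks* are
$$B_l=\{b_l,\dots,b_{l+1}-1\},\qquad 1\le l\le j+1.$$
For $l\le j$, block $B_l$ will move rigidly in direction $s_l$. The last block contains $n+1$ and stays still, as do the coordinates before $b_1$.

Initially $x_i=ih$ for $1\le i\le n$, and the reference is empty.

### Algorithm

Repeat the following round.

1. **Test.** If all violations are at most $\delta$, output $x$. Otherwise select $k$ and a sign $\omega$ with $V_k^\omega(x)>\delta$.

2. **Exchange.** Apply the first case that holds.
   - If $k$ is in the reference, change nothing.
   - If the nearest reference index to the left or to the right of $k$ has label $\omega$, replace that index by $k$.
   - Otherwise the reference is empty or $k$ lies beyond one of its ends. Add $k$ with label $\omega$. The word remains alternating and $j$ increases by one. Reset $b_l=n-j+l$ for $1\le l\le j+1$.

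3. **Merge.** While $b_1\ge1$ and some $l\le j+1$ has $s_l=-$ and $x_{b_l}-x_{b_l-1}<3h$, do the following. Decrease $b_l$ by one. Then, for $m=l-1,\dots,1$ in this order, set $b_m\leftarrow\min(b_m,b_{m+1}-1)$.

   If $b_1$ becomes $0$, stop and declare infeasibility.

4. **Move.** Find $v\in\mathbb R^n$ with $\|v\|_\infty=1$ that is constant with sign $s_l$ on $B_l$ for each $l\le j$, vanishes elsewhere, and satisfies
$$\nabla\Phi_{k_m}(x)\cdot v=0\quad\text{for every }k_m\ne k.$$
Round its entries toward zero to multiples of $h$, obtaining $\tilde v$. Set $x\leftarrow x+h\tilde v$.

The vector in Step 4 exists whenever $x$ is interior to $W$. Indeed, the $j\times j$ matrix $A_{ml}=\sum_{i\in B_l}\partial_i\Phi_{k_m}(x)$ is TP, because each of its minors is a nonempty sum of minors of the Jacobian. By (F2), the column of $A^{-1}$ corresponding to $k$ has strictly alternating signs. A scalar multiple of this column gives the block velocities.

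### Analysis

**Lemma 6.** Throughout the run:

(a) every gap is at least $h$;

(b) every block with label $+$ is a singleton, and every gap inside a block is less than $3h$;

(c) at most $n^4/h$ moves have been made;

(d) $V_{k_l}^{s_l}(x)\ge\delta-3n^6h>0$ for all $l\le j$.

*Proof.* (a) This holds initially. During a move, a gap can shrink only if it lies immediately to the left of a block with label $-$. After Step 3 every such gap is at least $3h$, and it shrinks by at most $2h$.

(b) After a reset all blocks are singletons. Moves preserve the gaps inside blocks. In a merge, the block $B_l$ has label $-$ and gains one index across a gap smaller than $3h$. Every other block becomes either a singleton or a nonempty subset of its former self.

(c) The number $j$ never decreases and is at most $n$. While $j$ is fixed, the word $s$ is fixed, and each merge decreases the sum of the pointers. As long as $b_1\ge1$, we have $l\le b_l\le n-j+l$. So moves are made with at most $(j+1)(n-j)+1\le n^2$ successive pointer vectors for each $j$.

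The moves thus split into at most $n^3$ periods during which the blocks and labels are constant. Within a period, each coordinate moves monotonically in $[0,1]$. Each move changes some coordinate by exactly $h$, because rounding preserves the entries $\pm1$. So a period has at most $n/h$ moves.

(d) We use induction on the rounds. The selected index $k$ has label $\omega$ after Step 2. If it was already in the reference, this follows from the induction hypothesis, since only one of its violations can be positive.

Its violation exceeds $\delta$ at that moment, and the move in that round changes it by at most $nh$. Consider a later move at which $k$ is in the reference but is not selected. Then $\nabla\Phi_k(x)\cdot v=0$, so Taylor's formula bounds the change in $\Phi_k$ by
$$h\|\tilde v-v\|_1+\tfrac12h^2\|\tilde v\|_1^2\le2n^2h^2.$$
By (c), the total loss since $k$ was last selected is at most $nh+2n^6h\le3n^6h$. ∎

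**Lemma 7.** A declaration of infeasibility is correct.

*Proof.* When $b_1=0$, the blocks partition $\{0,\dots,n+1\}$. Define $x'\in W$ by collapsing them: it equals $0$ on $B_1$, equals $1$ on $B_{j+1}$, and equals $x_{b_l}$ on every other $B_l$. By Lemma 6(b), $\|x'-x\|_1\le3n^2h$. Hence, by Lemma 6(d),
$$V_{k_l}^{s_l}(x')\ge\delta-6n^6h>0\qquad(1\le l\le j).$$

Suppose that $y\in W$ is feasible. Then $\Phi(y)-\Phi(x')$ contains $(s_1,\dots,s_j)$. By Lemma 5, so does $u=y-x'$, say at indices $1\le i_1<\dots<i_j\le n$. Note that $u_0=u_{n+1}=0$. Also, $u$ is nondecreasing on each block, because $x'$ is constant there.

We show by downward induction that $i_l<b_{l+1}$.

For $l=j$, suppose that $i_j\in B_{j+1}$. This block is then not a singleton, so $s_{j+1}=-$ and $s_j=+$. Thus $u_{i_j}>0=u_{n+1}$, contradicting monotonicity on the block.

For $l<j$, suppose that $i_l\ge b_{l+1}$. Since $i_l<i_{l+1}<b_{l+2}$, both indices lie in $B_{l+1}$. So $s_{l+1}=-$ and $u_{i_l}>0>u_{i_{l+1}}$, again contradicting monotonicity.

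It follows that $B_1$ contains both $0$ and $i_1$. Therefore $s_1=-$ and $u_{i_1}<0=u_0$, which contradicts monotonicity on $B_1$. ∎

The algorithm stops after $O(n^{10}/\delta)$ rounds. Every coordinate is always a multiple of $h^2$, so each round is exact linear algebra on rationals of polynomial length. This proves Theorem 2. ∎

The proof uses no bound on the condition number of the Jacobian. It uses only the signs of its minors.

## 4. The learner: proof of Theorem 1

We may take $\gamma\le1/50$ rational. We prove the bound $(3+8\gamma)\mathrm{opt}+O(\varepsilon)$ for all $\varepsilon$ sufficiently small in terms of $\gamma$. Rescaling the two parameters then gives the theorem. Implied constants in this section may depend on $\gamma$.

The running time will be bounded for every input. If $\mathrm{opt}\ge1/3$, any output is acceptable, so assume that $\mathrm{opt}<1/3$. Let $P^*$ attain $\mathrm{opt}$, with mean $\mu_*$ and variance $\sigma_*^2$. All intervals below are intervals of integers.

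### 4.1 Reduction to $O(\log(1/\varepsilon))$ cells

Draw a constant number of samples. By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability at least $0.95$ the empirical mass of every interval is within $0.01$ of its true mass. Assume this event.

Let $[a,a+R)$ be a shortest interval of empirical mass at least $1/2$. Then
$$D([a,a+R))\ge0.49,\qquad D(I)\le0.51\ \text{ for every interval with }|I|<R.\tag{1}$$

Fix a smooth even function $\varphi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\psi(t)=\frac1{2\pi}\int\varphi(\theta)e^{-it\theta}d\theta$. Choose a rational $\kappa\in(0,1/35]$ with $35\kappa\|\psi'\|_1\le\gamma/2$, and then an integer $K$ sufficiently large in terms of $\kappa$. Put
$$\lambda=\big\lceil\sqrt{\log_2(1/\varepsilon)}\big\rceil,\qquad w=\max(1,\lfloor\kappa R/\lambda\rfloor).$$

The *bins* are $I_i=[a+iw,a+(i+1)w)$ for $|i|\le K\lambda^2$. Their union $J$ extends on both sides of $a$ by at least
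$$K\lambda^2w\ge\max(K\kappa R\lambda/2,\ K\lambda^2).\tag{2}$$
The *cells* are the bins and the two half-lines outside $J$. There are $N=2K\lambda^2+3=O(\log(1/\varepsilon))$ cells. Define the pseudometric
$$\rho(P,Q)=\tfrac12\sum_{\text{cells }I}|P(I)-Q(I)|\le d_{TV}(P,Q).$$
Call a PBD $P$ *plausible* if $\rho(P,D)\le0.4$. In particular, $P^*$ is plausible.

**Lemma 8.** A plausible PBD $P$ with mean $\mu$ and variance $\sigma^2$ satisfies
$$\sigma\le23R,\qquad|\mu-a|\le100R,\qquad P(J^c)\le\varepsilon.$$
If $w\ge2$, then also $\sigma\ge R/11$.

*Proof.* The identity $|1-p+pe^{i\theta}|^2=1-4p(1-p)\sin^2(\theta/2)$ gives
$$|\widehat P(\theta)|\le e^{-2\sigma^2\theta^2/\pi^2}\qquad(|\theta|\le\pi).\tag{3}$$
By Fourier inversion, every atom of $P$ has mass at most $1/\sigma$.

The bins meeting $[a,a+R)$ form an interval of at most $2R$ points. Its $P$-mass is at least $0.09$, by (1) and plausibility. Hence $\sigma\le23R$. By Chebyshev's inequality, this interval contains a point within $4\sigma$ of $\mu$, so $|\mu-a|\le100R$. The bound on $P(J^c)$ now follows from (2) and Bernstein's inequality, for large $K$.

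If $w\ge2$, then $w\le R/8$. The integers within $4\sigma$ of $\mu$ lie in $J$. The bins meeting them form an interval of at most $8\sigma+2w$ points, whose $D$-mass is at least $15/16-0.4>0.51$. By (1), $8\sigma+2w\ge R$, and so $\sigma\ge R/11$. ∎

**Lemma 9.** If $P$ and $Q$ are plausible, then $d_{TV}(P,Q)\le(1+\gamma)\rho(P,Q)+O(\varepsilon)$.

*Proof.* Let $f=P-Q$. Its $\ell_1$ norm outside $J$ is at most $2\varepsilon$. This proves the lemma if $w=1$, so assume that $w\ge2$.

Write $\Delta f(k)=f(k+1)-f(k)$. Comparing $f$ with its average on each bin gives
$$\|f\|_1\le2\rho(P,Q)+w\sum_{k\in J}|\Delta f(k)|+2\varepsilon.\tag{4}$$

Put $\theta_0=35\lambda/R$, so that $w\theta_0\le35\kappa\le1$. The sequence $G(k)=\theta_0\psi(\theta_0k)$ has Fourier transform $\varphi(\theta/\theta_0)$ on $[-\pi,\pi]$, and $\|\Delta G\|_1\le\theta_0\|\psi'\|_1$. Therefore
$$w\|\Delta(G*f)\|_1\le\tfrac\gamma2\|f\|_1.$$

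By (3) and Lemma 8, $|\widehat f(\theta)|\le2e^{-R^2\theta^2/600}$ on $[-\pi,\pi]$. Hence
$$\|\Delta(f-G*f)\|_\infty\le\frac1\pi\int_{|\theta|\ge\theta_0}|\theta|e^{-R^2\theta^2/600}\,d\theta=O(\varepsilon^2/R^2).$$
Since $w|J|=O(\lambda^2w^2)=O(R^2)$, inequality (4) becomes
$$(1-\gamma/2)\|f\|_1\le2\rho(P,Q)+O(\varepsilon).$$
The lemma follows because $(1-\gamma/2)^{-1}\le1+\gamma$. ∎

### 4.2 Estimating the cell masses

Let $H$ be the empirical distribution of $M=\lceil C\lambda/\varepsilon^2\rceil$ fresh samples, where $C$ is a large constant.

**Lemma 10.** With probability at least $0.95$, we have $\rho(H,D)\le\gamma\,\mathrm{opt}+\varepsilon$.

*Proof.* Put $\Lambda=R/w$, so that $1\le\Lambda\le2\lambda/\kappa$. By Lemma 8, the second moment of $P^*$ about $a$ is $O(R^2)$. The Cauchy–Schwarz inequality gives
$$\Big(\sum_i\sqrt{P^*(I_i)}\Big)^2\le\sum_iP^*(I_i)\Big(1+\frac{i^2}{\Lambda^2}\Big)\cdot\sum_{i\in\mathbb Z}\frac1{1+i^2/\Lambda^2}=O(\lambda).$$
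Also, $\sum_{\text{cells}}\sqrt{|D(I)-P^*(I)|}\le\sqrt{2N\,\mathrm{opt}}$. Consequently
$$\mathbb E\,\rho(H,D)\le\frac12\sum_{\text{cells}}\sqrt{\frac{D(I)}M}\le\frac{O(\sqrt\lambda)+\sqrt{2N\,\mathrm{opt}}}{2\sqrt M}.$$
By Markov's inequality and the AM–GM inequality, with probability at least $0.95$,
$$\rho(H,D)\le O\big(\sqrt{\lambda/M}\big)+\gamma\,\mathrm{opt}+\frac{50N}{\gamma M}.$$
For large $C$, the first and last terms sum to at most $\varepsilon$. ∎

Assume this event too. Then
$$r_*:=\rho(P^*,H)\le(1+\gamma)\mathrm{opt}+\varepsilon.$$

### 4.3 A polynomial list of candidates

**Lemma 11.** In time $\mathrm{poly}(1/\varepsilon,\log n)$ one can compute a list of $n$-PBDs containing some $Q$ with
$$\rho(Q,P^*)\le2\gamma r_*+O(\varepsilon).$$
Within the same time one can compute $\rho(\cdot,H)$ for every member, up to an error $O(\varepsilon)$.

*Proof.* Put $\delta=\varepsilon/N$. Let $t_1>\dots>t_{N-1}$ be the finite left endpoints of the cells, and write $T_k(P)=P([t_k,\infty))$. Cell masses are differences of tails, so
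$$\rho(P,Q)\le N\max_k|T_k(P)-T_k(Q)|.\tag{5}$$

**Case 1: $R>1/\delta$.** Here $w\ge2$, so $R/11\le\sigma_*\le23R$. Enumerate the $O(\delta^{-2})$ pairs $(\mu,\nu)$ with
$$\mu\in a+\lceil\delta R\rceil\mathbb Z,\quad|\mu-a|\le102R,\quad0<\mu<n,\quad\nu\in\delta R^2\mathbb Z\cap[0,600R^2].$$
For each pair, find by binary search the largest integer $q\in[\mu,n]$ with $\mu(1-\mu/q)\le\nu$. List $\mathrm{Bin}(q,\mu/q)$, padded with zero parameters, if its variance $\mu(1-\mu/q)$ is at least $R^2/144$.

We have $\sigma_*^2\le\mu_*(1-\mu_*/n)\le\min(\mu_*,n-\mu_*)$, and $\delta R<\sigma_*^2$. So some enumerated pair satisfies $|\mu-\mu_*|\le\delta R$ and $|\nu-\sigma_*^2|\le\delta R^2$. Consider its binomial, whose variance is at most $\nu$.

- If $q<n$, the variance exceeds $\nu-1$, because increasing $q$ by one raises it by less than $1$.
- If $q=n$, the variance is at least $\mu_*(1-\mu_*/n)-\delta R\ge\sigma_*^2-\delta R$.

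In both cases the variance is within $2\delta R^2$ of $\sigma_*^2$, so this binomial is listed.

By (F3), the tails of $P^*$ and of every listed binomial are within $O(1/R)=O(\delta)$ of the corresponding normal tails. For the pair just chosen, the two normal laws have tails within $O(\delta)$ of each other. Both assertions now follow from (5), using normal tails to approximate $\rho(\cdot,H)$.

**Case 2: $R\le1/\delta$.** We first show that $P^*$ is close to a shifted PBD of polynomial order. Let $\tau=\delta/(4(23R)^2)$.

Divide the parameters of $P^*$ that are smaller than $\tau$ into groups with sums in $[\tau,2\tau)$, and at most one group with a smaller sum. Replace a group with sum $q$ by one parameter $q$ and zeros. The Bernoulli sum $X$ of that group satisfies
$$\Pr(X=0)\ge1-q,\qquad q(1-q)\le\Pr(X=1)\le q.$$
So the replacement costs at most $q^2$ in total variation. Treat the parameters larger than $1-\tau$ symmetrically.

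These operations preserve the mean and the quantity $\sum_i\min(x_i,1-x_i)$, which is at most $2\sigma_*^2$. Their total cost is at most $4\tau\sigma_*^2\le\delta$. Afterwards, at most $2\sigma_*^2/\tau+2$ parameters lie outside $\{0,1\}$.

Thus $P^*$ is within $\delta$ of a distribution $P'$ that is an $n'$-PBD shifted by an integer $c\ge0$, where
$$c+n'\le n,\qquad n'\le n_0:=\lceil2(23R)^2/\tau\rceil+2=O(\delta^{-5}),\qquad|c-a|\le n_0+100R.\tag{6}$$

The algorithm enumerates the following data:

- a pair $(c,n')$ of nonnegative integers satisfying (6);
- a number $r\in\{\varepsilon,2\varepsilon,4\varepsilon,\dots\}$ with $r\le2$;
- integers $z_0=0,z_1,\dots,z_{N-1}$ with $\sum_k|z_k-z_{k-1}|\le3N/\gamma$.

The number of vectors in $\mathbb Z^N$ with $\ell_1$ norm at most an integer $m$ is at most $2^N\binom{N+m}N\le2^{2N+m}$. So there are $2^{O(N)}=\mathrm{poly}(1/\varepsilon)$ choices of $z$, and polynomially many choices in all.

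For each choice, put $\eta=\gamma r/N$ and $g_k=T_k(H)+\eta z_k$. Using Lemma 4, apply Theorem 2 in dimension $n'$, with tolerance $\delta$, to the constraints
$$|\Pr(S_x\ge t_k-c)-g_k|\le\eta/2+\delta\qquad\text{for all $k$ with }1\le t_k-c\le n'.\tag{7}$$
If there is no such $k$, take $x=0$. Whenever a point $x$ is returned, list the law of $c+S_x$. It is an $n$-PBD, and its cell masses can be computed exactly.

It remains to exhibit a good choice. Take $(c,n')$ from $P'$, and take $r$ with $r_*\le r\le2r_*+\varepsilon$. Let $z_k$ be an integer nearest to $(T_k(P^*)-T_k(H))/\eta$. Then
$$\sum_k|z_k-z_{k-1}|\le2r_*/\eta+N\le3N/\gamma,$$
so this choice is enumerated. Since $|g_k-T_k(P^*)|\le\eta/2$, the sorted parameters of $P'$ satisfy (7). Hence a candidate $Q$ is returned.

For the indices $k$ appearing in (7), we get $|T_k(Q)-T_k(P^*)|\le\eta+2\delta$. For every other $k$, we have $T_k(Q)=T_k(P')\in\{0,1\}$, so the same bound holds. By (5),
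$$\rho(Q,P^*)\le\gamma r+2\varepsilon\le2\gamma r_*+3\varepsilon.\qquad∎$$

### 4.4 Selection

Output the listed distribution $\widehat Q$ with the smallest computed value of $\rho(\cdot,H)$. If the list is empty, output the point mass at $0$.

The two sampling events hold together with probability at least $9/10$. On these events, Lemma 11 gives
$$\rho(\widehat Q,H)\le(1+2\gamma)r_*+O(\varepsilon)\le(1+4\gamma)\mathrm{opt}+O(\varepsilon).$$
By Lemma 10,
$$\rho(\widehat Q,D)\le(1+5\gamma)\mathrm{opt}+O(\varepsilon)\le0.4.$$
So $\widehat Q$ is plausible, and $\rho(\widehat Q,P^*)\le(2+5\gamma)\mathrm{opt}+O(\varepsilon)$. Lemma 9 now yields
$$d_{TV}(\widehat Q,D)\le\mathrm{opt}+(1+\gamma)(2+5\gamma)\mathrm{opt}+O(\varepsilon)\le(3+8\gamma)\mathrm{opt}+O(\varepsilon).$$

The number of samples is $M+O(1)=O(\varepsilon^{-2}\sqrt{\log(1/\varepsilon)})$. Every step takes $\mathrm{poly}(1/\varepsilon,\log n)$ bit operations. This proves Theorem 1. ∎

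**Remark.** The exponent in the running time is large and depends on $\gamma$. I have not tried to optimize it. Whether proper learning is possible in time $\tilde O(\varepsilon^{-2})$, as improper learning is, is not settled here.
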